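\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\pat}{\mathrm{pat}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Mal}{\mathrm{Mallows}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Os}{\mathcal{O}_*}

\title{Short proofs of the limit theorems for classical patterns\\ in Mallows permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dubach proved that pattern counts in Mallows permutations with fixed parameter $q\in(0,1)$ satisfy a strong law of large numbers and a joint central limit theorem, with convergence of moments.
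His proof rests on Janson's renewal theory for asymmetric $U$-statistics.
We give a short, self-contained proof: a telescoping identity for triangular matrices writes the centered count as a martingale plus a negligible term.
The same argument gives joint convergence in $q$.
We also shorten the proofs in Dubach's two other regimes.
When $n^{3/2}(1-q)\to0$, the Mallows and uniform distributions turn out to be close in total variation.
When $q\to1$ and $n(1-q)\to\infty$, counting connected sets in the inversion graph gives the order of pattern counts with no logarithmic loss.
\end{abstract}

\section{Background}

\subsection{Mallows permutations and their patterns}

Let $\Sym_n$ be the set of permutations of $[n]=\{1,\dots,n\}$.
An \emph{inversion} of $\sigma\in\Sym_n$ is a pair $i<j$ with $\sigma(i)>\sigma(j)$, and $\inv(\sigma)$ counts these pairs.
The distribution $\Mal(n,q)$, due to Mallows \cite{M57}, gives $\sigma$ a probability proportional to $q^{\inv(\sigma)}$.

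For a set $I$ of $r$ positions, let $\pat(I,\sigma)\in\Sym_r$ record the relative order of the values of $\sigma$ on $I$.
We call $I$ an \emph{occurrence} of $\pi$ if $\pat(I,\sigma)=\pi$, and write $\Occ(\pi,\sigma)$ for the number of occurrences.
Our subject is $\Occ(\pi,\tau_n)$, for fixed $\pi$ and $\tau_n\sim\Mal(n,q)$.

\subsection{Earlier work on pattern counts}

\subsubsection{Uniform permutations}

The case $q=1$ was settled by Janson, Nakamura and Zeilberger.

\begin{theorem}[\cite{JNZ15}]\label{th:uniform}
Let $\tau_n$ be uniform on $\Sym_n$. As $\pi$ ranges over a finite family of patterns, the variables
\[
n^{1/2-r}\Big(\Occ(\pi,\tau_n)-\frac1{r!}\binom nr\Big),\qquad\text{where $r$ is the size of $\pi$},
\]
converge jointly in distribution to a centered Gaussian vector.
\end{theorem}

\subsubsection{Mallows permutations}

Dubach \cite{D24} treated general patterns in three regimes. We know of no other proofs of his results.
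\begin{itemize}
\item For $n^{3/2}(1-q)\to0$, he transfers Theorem~\ref{th:uniform} through an adaptive coupling, under which a Mallows permutation and a uniform one share a large pattern.
\item For $q\to1$ and $n(1-q)\to\infty$, he finds the order of $\Occ(\pi,\tau_n)$ up to logarithms. The proof uses the displacement bounds of \cite{BP15} and the permuton limit of \cite{S09}.
\item For fixed $q$, he decomposes the infinite Mallows permutation of \cite{GO10} into i.i.d.\ blocks \cite{BB17,PT19}. Following \cite{J23}, he then approximates $\Occ(\pi,\tau_n)$ by an asymmetric $U$-statistic stopped at a renewal time, and applies the theorems of \cite{J18}. These are built on a functional limit theorem for $U$-statistics, itself obtained from Hoeffding's decomposition, maximal inequalities, Donsker's theorem and Skorohod coupling.
\end{itemize}

\section{Overview of the results}

Our main purpose is a direct proof of Dubach's theorem for fixed $q$, stated below as Theorem~\ref{th:main}.
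This proof takes up Section~\ref{sec:regenerative}, which does not depend on Sections~\ref{sec:prelim}--\ref{sec:transition}.
We also reprove the theorems for the other two regimes, in stronger form, and the process version of Theorem~\ref{th:main}.
We do not revisit the complementary results of \cite{D24} (the coupling lemma, the study of degeneracy, and the H\"older regularity of the limits).

\subsection{Notation}

We write $|\sigma|$ for the size of a permutation.
The \emph{direct sum} $\sigma\oplus\sigma'$ consists of $\sigma$ followed by $\sigma'$, with the values of $\sigma'$ raised by $|\sigma|$.
A \emph{block} is a nonempty permutation that is not the direct sum of two nonempty ones.
Every permutation is a direct sum of blocks in exactly one way.

We write $X=\Os(a_n)$ if for every $p\ge1$ there is a constant $C_p$ with $\|X\|_p\le C_pa_n$, uniformly in $n$ and in any summation index.
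By the inequalities of Minkowski and H\"older, these bounds can be added and multiplied like ordinary $O(\cdot)$ bounds.

\subsection{Total variation in the almost uniform regime}

\begin{theorem}\label{th:tv}
For all $n\ge1$ and $q>0$,
\[
\mathrm{d_{TV}}\big(\Mal(n,q),\mathrm{Unif}(\Sym_n)\big)\le\tfrac12\Big(e^{n^3(\log q)^2/6}-1\Big)^{1/2}.
\]
Hence, if $n^{3/2}(1-q)\to0$, Theorem~\ref{th:uniform} holds for $\tau_n\sim\Mal(n,q)$, with the same limit.
\end{theorem}

The second assertion is \cite[Corollary~2.2]{D24}.
Closeness in total variation is noted in \cite{D24}, following \cite{BB17,MSV23}, under the stronger hypothesis $n^2(1-q)\to0$.
The proof is in Section~\ref{sec:uniform}.

\subsection{Exact order in the transition regime}

\begin{theorem}\label{th:transition}
Suppose that $q\to1$ and $n(1-q)\to\infty$, and let $\tau_n\sim\Mal(n,q)$.
Let $\pi\in\Sym_r$ have $d$ blocks, and set $y_n=n^d/(1-q)^{r-d}$.
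Then $\Occ(\pi,\tau_n)=\Os(y_n)$, and there is $c>0$ such that $\Prob(\Occ(\pi,\tau_n)\ge cy_n)\to1$.
\end{theorem}

It follows that $\E[\Occ(\pi,\tau_n)^p]=\Theta(y_n^p)$ for every $p>0$.
By Markov's inequality, we also have $cy_n\le\Occ(\pi,\tau_n)\le y_n\log n$ with probability tending to $1$.
Thus Theorem~\ref{th:transition} implies \cite[Theorem~2.3]{D24}, whose upper bounds carry a power of $\log n$.
It is proved in Section~\ref{sec:transition}.

\subsection{Limit theorems in the regenerative regime}

Fix $q\in(0,1)$, and let $G_1,G_2,\dots$ be i.i.d.\ nonnegative integers with $\Prob(G_i\ge a)=q^a$.
The \emph{infinite Mallows permutation} $\Sigma$ of \cite{GO10} is defined by the following rule:
\begin{equation}\label{eq:rule}
\Sigma(i)\text{ is the $(G_i+1)$-th smallest positive integer outside }\{\Sigma(1),\dots,\Sigma(i-1)\}.
\end{equation}
We recall in Lemma~\ref{lem:blocks} that $\tau_n=\pat([n],\Sigma)$ has law $\Mal(n,q)$, and that $\Sigma$ is a direct sum of i.i.d.\ blocks.
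Let $B$ be its first block and $\mu=\E|B|$.
For a pattern with block decomposition $\pi=\pi_1\oplus\dots\oplus\pi_d$, and for $i,j\in[d]$, set
\[
e_{\pi,q}=\prod_{k=1}^d\frac{\E\,\Occ(\pi_k,B)}{\mu},
\qquad
b_{ij}=\frac1{(2d-1)!}\binom{i+j-2}{i-1}\binom{2d-i-j}{d-i}.
\]

\begin{theorem}[{\cite[Theorem~2.4]{D24}}]\label{th:main}
Fix $d\ge1$ and $q\in(0,1)$, and let $\tau_n=\pat([n],\Sigma)$.
For every pattern $\pi$ with $d$ blocks, $n^{-d}\,\Occ(\pi,\tau_n)\to e_{\pi,q}/d!$ almost surely.
As $\pi$ ranges over any finite family of such patterns, the variables
\[
\frac{\Occ(\pi,\tau_n)-\binom nd e_{\pi,q}}{n^{d-1/2}}
\]
converge jointly, in distribution and with all joint moments, to the centered Gaussian vector with covariances
\begin{equation}\label{eq:Gamma}
\Gamma^{(d)}_{\pi,\rho}=\mu\,e_{\pi,q}\,e_{\rho,q}\sum_{i,j=1}^d b_{ij}\,
\Cov\left[\frac{\Occ(\pi_i,B)}{\E\,\Occ(\pi_i,B)}-\frac{|B|}{\mu}\,,\ \frac{\Occ(\rho_j,B)}{\E\,\Occ(\rho_j,B)}-\frac{|B|}{\mu}\right].
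\end{equation}
\end{theorem}

We will see that every row and column of $(b_{ij})$ sums to $1/((d-1)!\,d!)$.
Expanding the covariance in \eqref{eq:Gamma} therefore gives exactly the three-term formula of \cite{D24}.

Like Dubach, we start from the i.i.d.\ blocks.
We reveal them one at a time and maintain a prediction of the final count, which depends on the number of \emph{positions} still unrevealed.
The prediction starts at $\binom nd e_{\pi,q}$, ends at $\Occ(\pi,\tau_n)$, and is a martingale up to a negligible error.
The fluctuations of the number of blocks never have to be studied, so no functional limit theorem is needed.
The tools are Burkholder's inequality, the ordinary strong law, and Lyapunov's central limit theorem.

The prediction is an entry of a product of triangular matrices.
These are the analog for permutations of the Parikh matrices used to count subwords \cite{MSSY01}; see also \cite[Section~7]{K26}.
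Telescoping a matrix product is a standard device.
The polynomial weights that come out of it are those of \cite{J18}, where martingales are also used to bound $U$-statistics.

\medskip

The argument also applies when $q$ varies.
Let $(G_{i,t})_{t\in[0,1)}$, $i\ge1$, be i.i.d.\ nondecreasing processes of nonnegative integers with $\Prob(G_{i,t}\ge a)=t^a$.
Build $\Sigma_t$ from $(G_{i,t})_{i\ge1}$ by \eqref{eq:rule}, and let $\tau_{n,t}=\pat([n],\Sigma_t)$.
Dubach's continuous-time Mallows process is the case where $1+G_{i,\cdot}$ is the birth process with rate $j/(1-t)$ in state $j$.
For $t\le q$, let $B^q_t$ be the pattern of $\Sigma_t$ on the positions of the first block $B$ of $\Sigma_q$; this is his $q$-block process.
Since $\Sigma_0$ is the identity, $e_{\pi,0}$ is $1$ if $\pi$ is increasing and $0$ otherwise.

\begin{theorem}[{\cite[Theorem~2.7]{D24}}]\label{th:process}
Let $\pi$ have $d$ blocks. The finite-dimensional distributions of
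\[
t\in[0,1)\mapsto n^{1/2-d}\Big(\Occ(\pi,\tau_{n,t})-\binom nd e_{\pi,t}\Big)
\]
converge, with all joint moments, to those of a centered Gaussian process. This process vanishes at $0$, and its covariance for $0<s,t\le q<1$ is
\[
H_\pi(s,t)=\mu\,e_{\pi,s}\,e_{\pi,t}\sum_{i,j=1}^d b_{ij}\,
\Cov\left[\frac{\Occ(\pi_i,B^q_s)}{\E\,\Occ(\pi_i,B^q_s)}-\frac{|B|}{\mu}\,,\ \frac{\Occ(\pi_j,B^q_t)}{\E\,\Occ(\pi_j,B^q_t)}-\frac{|B|}{\mu}\right].
\]
\end{theorem}

\subsection{An open question}

Dubach asks for a central limit theorem in the transition regime. Our proof suggests the following approach.

\begin{question}
Is there a version of identity \eqref{eq:telescope} below that advances one position at a time, rather than one block at a time, and whose error terms remain negligible as $q\to1$?
\end{question}

\section{Preliminaries on inversions}\label{sec:prelim}

The two lemmas of this section are classical; see \cite{M57,BP15} for the first.
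For $\sigma\in\Sym_n$, let $\ell_i(\sigma)$ and $r_i(\sigma)$ count the positions to the left and to the right of $i$, respectively, that form an inversion with $i$.

\begin{lemma}\label{lem:code}
Let $\tau\sim\Mal(n,q)$.
\begin{enumerate}
\item[(a)] The $r_i(\tau)$ are independent, and $\Prob(r_i(\tau)=a)$ is proportional to $q^a$ for $0\le a\le n-i$. The same holds for the $\ell_i(\tau)$, with $0\le a\le i-1$.
\item[(b)] The patterns of $\tau$ on disjoint intervals are independent Mallows permutations with parameter $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\sigma\mapsto(r_i(\sigma))_i$ is a bijection onto $\prod_i\{0,\dots,n-i\}$, and $\inv(\sigma)=\sum_ir_i(\sigma)$.
The case of the $\ell_i$ is symmetric, which proves (a).

Rearranging the values inside an interval does not change the number of inversions with an endpoint outside it.
Condition on the set of values in each interval and on all the values outside the intervals.
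The weight $q^{\inv(\tau)}$ is then proportional to the product of $q^{\inv(\pat(J,\tau))}$ over the intervals $J$, which proves (b).
\end{proof}

The \emph{inversion graph} of $\sigma$ has vertex set $[n]$, and its edges are the inversions. Vertex $i$ has degree $\ell_i(\sigma)+r_i(\sigma)$.

\begin{lemma}\label{lem:graph}
The connected components of the inversion graph are the sets of positions of the blocks.
\end{lemma}

\begin{proof}
If $i<j<k$ and $i$ is adjacent to $k$, then $j$ is adjacent to $i$ or to $k$.
So the components are intervals with no inversion between them, and they decompose $\sigma$ as a direct sum.
No edge joins two terms of a direct sum, so this decomposition cannot be refined.
\end{proof}

\section{The almost uniform regime: a second moment bound}\label{sec:uniform}

\begin{proof}[Proof of Theorem~\ref{th:tv}]
Let $u$ be uniform on $\Sym_n$ and $X=\inv(u)-\E\,\inv(u)$.
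Hoeffding's lemma \cite{H63} states that $\E e^{\lambda Z}\le e^{\lambda^2a^2/8}$ if $Z$ is centered and takes values in an interval of length $a$.
Together with Lemma~\ref{lem:code}(a), it gives $\E e^{\lambda X}\le e^{\lambda^2n^3/24}$.

The density of $\Mal(n,q)$ with respect to the uniform distribution is $F=q^X/\E q^X$, and $\E q^X\ge1$ by Jensen's inequality.
The total variation distance is $\frac12\E|F-1|$, and
\[
\big(\E|F-1|\big)^2\le\E F^2-1\le\E q^{2X}-1\le e^{n^3(\log q)^2/6}-1.\qedhere
\]
\end{proof}

\section{The transition regime: connected sets}\label{sec:transition}

\begin{proof}[Proof of Theorem~\ref{th:transition}]
Write $\pi=\pi_1\oplus\dots\oplus\pi_d$ and $h=\lceil1/(1-q)\rceil$.
Then $h\to\infty$, $h=o(n)$, $q^h\to1/e$ and $y_n\sim n^dh^{r-d}$.

\paragraph{Upper bound:}
By Lemma~\ref{lem:graph}, an occurrence of a block $\beta$ of size $s$ is a connected set in the inversion graph of $\tau_n$.
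Let $v$ be an element of this set whose degree in the whole graph is maximal.
List the set starting from $v$, so that each new element is adjacent to an earlier one.
Once $k$ elements are listed, there are at most $k\deg(v)$ choices for the next. Hence
\[
\Occ(\beta,\tau_n)\le(s-1)!\sum_{v=1}^n\deg(v)^{s-1}.
\]
By Lemma~\ref{lem:code}(a), each of $\ell_v(\tau_n)$ and $r_v(\tau_n)$ is at least $a$ with probability at most $q^a\le e^{-a/h}$.
Thus $\deg(v)=\Os(h)$ and $\Occ(\beta,\tau_n)=\Os(nh^{s-1})$. It follows that
\begin{equation}\label{eq:upper}
\Occ(\pi,\tau_n)\le\prod_{j=1}^d\Occ(\pi_j,\tau_n)=\Os(n^dh^{r-d}).
\end{equation}

\paragraph{Lower bound:}
Let $m=\lfloor n/(dh)\rfloor$, so that $m\to\infty$.
Split $[dmh]$ into $d$ consecutive groups, each made of $m$ intervals of length $h$.
Let $A_j$ count the occurrences of $\pi_j$ that lie within a single interval of the $j$-th group, and write $s=|\pi_j|$.

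In a permutation of size $h$, rearranging the values on $s$ given positions changes the number of inversions by at most $sh$.
So under $\Mal(h,q)$, these positions form an occurrence of $\pi_j$ with probability at least $q^{sh}/s!$.
By Lemma~\ref{lem:code}(b), $A_j$ is then a sum of $m$ independent variables in $[0,h^s]$, each with mean at least $\binom hsq^{sh}/s!$.
For large $n$, this mean is at least $2c_0h^s$, where $c_0>0$ depends only on $\pi$.
Chebyshev's inequality gives $\Prob(A_j<c_0mh^s)\le1/(c_0^2m)\to0$.

For each $j$, choose one of the occurrences counted by $A_j$, and take the union of these $d$ connected sets.
If no edge joins two of them, the union is an occurrence of $\pi$.
Otherwise its pattern has fewer than $d$ blocks, by Lemma~\ref{lem:graph}. Therefore
\[
\Occ(\pi,\tau_n)\ge A_1\cdots A_d-\sum_{\substack{\rho\in\Sym_r\text{ with fewer}\\\text{than $d$ blocks}}}\Occ(\rho,\tau_n).
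\]
With probability tending to $1$, the product is at least $c_0^dm^dh^r\sim(c_0/d)^dy_n$.
By \eqref{eq:upper} applied to each $\rho$, the sum has mean $O(y_nh/n)=o(y_n)$.
Markov's inequality finishes the proof.
\end{proof}

\section{The regenerative regime: a telescoping identity}\label{sec:regenerative}

\subsection{The blocks of the infinite Mallows permutation}

The next lemma is known \cite{GO10,BB17,PT19}. We include a proof to keep the argument self-contained.

\begin{lemma}\label{lem:blocks}
We have $\pat([n],\Sigma)\sim\Mal(n,q)$.
Almost surely $\Sigma=B_1\oplus B_2\oplus\cdots$, where the $B_k$ are i.i.d.\ blocks.
Every block has positive probability, and $|B_1|$ has finite moments of all orders.
\end{lemma}

\begin{proof}
By \eqref{eq:rule}, $\Sigma$ begins with given distinct values $a_1,\dots,a_n$ if and only if $G_i=a_i-1-|\{j<i:a_j<a_i\}|$ for all $i\le n$.
This event has probability $(1-q)^nq^{\sum_i(a_i-i)+\inv(a)}>0$.
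Conditioning on the set $\{a_1,\dots,a_n\}$ gives the first claim, and taking $a$ to be a block gives the claim of positivity.

Call $m\ge1$ a \emph{cut} if $\Sigma([m])=[m]$.
If the first $i-1$ values lie in $[m]$, then $m-i+1$ elements of $[m]$ are still unused. Hence
\begin{equation}\label{eq:cut}
m\text{ is a cut}\iff i+G_i\le m\text{ for all }i\le m.
\end{equation}
To find a cut, set $m_0=0$, $m_1=1$ and $m_{k+1}=\max_{i\le m_k}(i+G_i)$.
This sequence increases until it reaches a cut, and is constant afterwards.
For $a<b$, the event $\{m_{k-1}=a,\ m_k=b\}$ depends only on $G_1,\dots,G_a$. On this event,
\[
m_{k+1}-m_k=\max_{a<i\le b}\big(G_i-(b-i)\big),
\]
which is conditionally stochastically dominated by $G^*=\sup_{j\ge0}(G_{j+1}-j)$.
Now $\Prob(G^*\ge x)\le q^x/(1-q)$, and $u:=\Prob(G^*=0)=\prod_{j\ge1}(1-q^j)>0$.
Thus $\Prob(m_k>m_{k-1})\le(1-u)^{k-1}$, and
\[
\|m_{k+1}-m_k\|_p\le(1-u)^{(k-1)/p}\,\|G^*\|_p\qquad(p\ge1).
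\]
Summing over $k$ shows that $\lim_km_k$, and hence the first cut, has all moments.

The first cut is a stopping time for $(G_i)$, after which the construction \eqref{eq:rule} starts afresh on the remaining integers.
So the successive cuts split $\Sigma$ into i.i.d.\ blocks.
\end{proof}

\subsection{Patterns in a sum of i.i.d.\ permutations}

In this subsection, $B,B_1,B_2,\dots$ are any i.i.d.\ nonempty finite permutations such that $|B|$ has all moments. They need not be blocks.
Let $\tau_n=\pat([n],B_1\oplus B_2\oplus\cdots)$ and $\mu=\E|B|\ge1$.
Fix $\pi\in\Sym_r$ with block decomposition $\pi_1\oplus\dots\oplus\pi_d$, and define for $j\in[d]$ and $x\ge0$
\[
e_j=\frac{\E\,\Occ(\pi_j,B)}\mu,\qquad
\xi_j(\sigma)=\Occ(\pi_j,\sigma)-e_j|\sigma|,\qquad
f_j(x)=\mathbf 1_{x<1}\,\frac{x^{j-1}(1-x)^{d-j}}{(j-1)!\,(d-j)!}\prod_{i\ne j}e_i.
\]
Note that $\E\,\xi_j(B)=0$.

\begin{proposition}\label{prop:key}
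Let $Y_n=n^{1/2-d}\big(\Occ(\pi,\tau_n)-\binom nde_1\cdots e_d\big)$. Then:
\begin{enumerate}
\item[(a)] $Y_n=\Os(1)$;
\item[(b)] $n^{-d}\,\Occ(\pi,\tau_n)\to e_1\cdots e_d/d!$ almost surely;
\item[(c)] $Y_n-n^{-1/2}\sum_{k=1}^n\sum_{j=1}^df_j(k\mu/n)\,\xi_j(B_k)\to0$ in $L^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We establish an exact identity and extract a martingale from it. The three claims then follow in turn.

\paragraph{The identity:}
Let $M(\sigma)$ be the upper triangular matrix, indexed by $\{0,\dots,d\}$, with ones on the diagonal and
\[
M(\sigma)_{ij}=\Occ(\pi_{i+1}\oplus\dots\oplus\pi_j,\sigma)\qquad(i<j).
\]
An occurrence of a pattern in $\sigma\oplus\sigma'$ places some initial blocks of the pattern in $\sigma$ and the others in $\sigma'$. This says that
\[
M(\sigma\oplus\sigma')=M(\sigma)M(\sigma').
\]
Let $D=I+N$, where $N_{j-1,j}=e_j$ for $j\in[d]$ and the other entries of $N$ vanish.
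Since $N$ is nilpotent, the binomial formula gives
\[
(D^m)_{ij}=\binom m{j-i}e_{i+1}\cdots e_j\qquad(i\le j,\ m\in\mathbb Z).
\]
The matrix $\Delta(\sigma)=M(\sigma)D^{-|\sigma|}-I$ is strictly upper triangular. Its entries are $O(|\sigma|^r)$, and $\Delta(\sigma)_{j-1,j}=\xi_j(\sigma)$.

Let $S_k=|B_1|+\dots+|B_k|$ and $K=\min\{k:S_k\ge n\}\le n$.
Then $\tau_n=B'_1\oplus\dots\oplus B'_K$, where $B'_k=B_k$ for $k<K$ and $B'_K$ is the pattern of the first $n-S_{K-1}$ entries of $B_K$.
Our prediction after $m$ positions is $V_m=M(\tau_m)D^{n-m}$, where $M(\tau_0)=I$.
Summing the increments $V_{\min(S_k,n)}-V_{S_{k-1}}$ gives
\begin{equation}\label{eq:telescope}
M(\tau_n)-D^n=\sum_{k=1}^KM(\tau_{S_{k-1}})\,\Delta(B'_k)\,D^{n-S_{k-1}}.
\end{equation}

\paragraph{The martingale:}
The $(0,d)$ entry of \eqref{eq:telescope} reads
\begin{equation}\label{eq:entry}
n^{d-1/2}\,Y_n=\sum_{k=1}^K\ \sum_{0\le i<j\le d}M(\tau_{S_{k-1}})_{0i}\ (D^{n-S_{k-1}})_{jd}\ \Delta(B'_k)_{ij}.
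\end{equation}
Each occurrence of a block lies within a single $B_l$. Hence the coefficients satisfy
\begin{equation}\label{eq:coeff}
\max_{k\le K}\ M(\tau_{S_{k-1}})_{0i}\,(D^{n-S_{k-1}})_{jd}\le\Big(\sum_{l=1}^n|B_l|^r\Big)^i\,O(n^{d-j})=\Os(n^{d-(j-i)}).
\end{equation}
So the terms of \eqref{eq:entry} with $j-i\ge2$ contribute $\Os(n^{d-2})\sum_{k\le n}|B_k|^r=\Os(n^{d-1})$ in total.
Next, since $(S_k)$ is strictly increasing,
\[
\Prob(|B_K|=\ell)=\sum_{k\ge1}\Prob(n-\ell\le S_{k-1}<n)\,\Prob(|B|=\ell)\le\ell\,\Prob(|B|=\ell).
\]
Thus $|B'_K|\le|B_K|=\Os(1)$, and by \eqref{eq:coeff}, replacing $B'_K$ with $B_K$ also costs only $\Os(n^{d-1})$.
As $k\le K$ means $S_{k-1}<n$, we are left with
\begin{equation}\label{eq:martingale}
Y_n=\frac1{\sqrt n}\sum_{k=1}^n\sum_{j=1}^dW_{j,k}\,\xi_j(B_k)+\Os(n^{-1/2}),
\qquad
W_{j,k}=\mathbf 1_{S_{k-1}<n}\,\frac{M(\tau_{S_{k-1}})_{0,j-1}}{n^{j-1}}\,\frac{(D^{n-S_{k-1}})_{jd}}{n^{d-j}}.
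\end{equation}
For each $n$, the weight $W_{j,k}$ is a function of $B_1,\dots,B_{k-1}$, and $W_{j,k}=\Os(1)$ by \eqref{eq:coeff}.
The variables $W_{j,k}\,\xi_j(B_k)$, $k\in[n]$, are therefore martingale differences, and they are $\Os(1)$.

\paragraph{Claims (a) and (b):}
For martingale differences $Z_k$ and $p\ge2$, Burkholder's inequality \cite{B73} gives
\[
\Big\|\sum_kZ_k\Big\|_p^2\le C_p\Big\|\sum_kZ_k^2\Big\|_{p/2}\le C_p\sum_k\|Z_k\|_p^2.
\]
Applied to \eqref{eq:martingale}, this proves (a).
In particular $\sum_n\E[(Y_n/\sqrt n)^4]<\infty$, so $Y_n/\sqrt n\to0$ almost surely. This proves (b), for every pattern.

\paragraph{Claim (c):}
Fix $j$. For $y\in(0,1]$, let $k=\lceil ny\rceil$ and $g_n(y)=\E\big[(W_{j,k}-f_j(k\mu/n))^2\big]$.
The strong law gives $S_{k-1}/n\to\mu y$ almost surely.
Claim (b) for the pattern $\pi_1\oplus\dots\oplus\pi_{j-1}$ then shows that, almost surely,
\[
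\frac{M(\tau_{S_{k-1}})_{0,j-1}}{n^{j-1}}\to\frac{(\mu y)^{j-1}}{(j-1)!}\,e_1\cdots e_{j-1},
\qquad
\frac{(D^{n-S_{k-1}})_{jd}}{n^{d-j}}\to\frac{(1-\mu y)^{d-j}}{(d-j)!}\,e_{j+1}\cdots e_d.
\]
(For $j=1$, the first quantity equals $1$.)
So if $\mu y\ne1$, then $W_{j,k}-f_j(k\mu/n)\to0$ almost surely.
This difference is $\Os(1)$, hence $g_n(y)\to0$, and the functions $g_n$ are uniformly bounded.
By orthogonality of martingale differences and dominated convergence,
\[
\E\bigg[\Big(\frac1{\sqrt n}\sum_{k=1}^n\big(W_{j,k}-f_j(k\mu/n)\big)\,\xi_j(B_k)\Big)^2\bigg]=\E[\xi_j(B)^2]\int_0^1g_n(y)\,dy\longrightarrow0.
\]
Together with \eqref{eq:martingale}, this proves (c).
\end{proof}

\subsection{The joint central limit theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{prop:key} applies by Lemma~\ref{lem:blocks}, and part (b) is the almost sure convergence.

We now show the dependence on the pattern by a superscript.
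By part (c), a finite vector $(Y_n^\pi)_\pi$ is within $o(1)$ in $L^2$ of a sum of $n$ independent centered vectors, each with fourth moment $O(n^{-2})$.
The covariances of this sum are Riemann sums. Since $\mu\ge1$, they converge to
\begin{equation}\label{eq:limitcov}
\frac1\mu\sum_{i,j=1}^d\Cov\big[\xi^\pi_i(B),\xi^\rho_j(B)\big]\int_0^1f^\pi_i(x)f^\rho_j(x)\,dx.
\end{equation}
Lyapunov's theorem gives joint convergence to the centered Gaussian vector with these covariances.
By part (a), every monomial in the $Y_n^\pi$ is uniformly integrable, so all joint moments converge.

It remains to identify \eqref{eq:limitcov}. The Beta integral gives
\[
\int_0^1\frac{x^{i-1}(1-x)^{d-i}}{(i-1)!\,(d-i)!}\cdot\frac{x^{j-1}(1-x)^{d-j}}{(j-1)!\,(d-j)!}\,dx=b_{ij},
\]
and the definitions give
\[
\xi_i^\pi(B)\prod_{k\ne i}e_k^\pi=\mu\,e_{\pi,q}\left(\frac{\Occ(\pi_i,B)}{\E\,\Occ(\pi_i,B)}-\frac{|B|}\mu\right).
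\]
So \eqref{eq:limitcov} equals \eqref{eq:Gamma}.
Finally, summing the Beta integral over $j$ with the binomial theorem gives $\sum_jb_{ij}=1/((d-1)!\,d!)$, as stated after the theorem.
\end{proof}

\section{The continuous-time Mallows process}

\begin{proof}[Proof of Theorem~\ref{th:process}]
The centered count vanishes at $t=0$, so fix $q<1$ and a finite set of times $T\subset(0,q]$.
Since $G_{i,t}\le G_{i,q}$, criterion \eqref{eq:cut} shows that every cut of $\Sigma_q$ is a cut of $\Sigma_t$ for $t\in T$.
As in \cite{D24}, we split each $\Sigma_t$ at the cuts of $\Sigma_q$:
\[
\Sigma_t=B^q_{1,t}\oplus B^q_{2,t}\oplus\cdots.
\]
These cuts are stopping times for the i.i.d.\ vectors $(G_{i,t})_{t\in T\cup\{q\}}$, $i\ge1$.
Hence the families $(B^q_{k,t})_{t\in T}$, $k\ge1$, are i.i.d.\ copies of $(B^q_t)_{t\in T}$.

Proposition~\ref{prop:key} now applies at each $t\in T$, with the same $\mu$.
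Comparing its part (b) for the pattern $\pi_j$ with the strong law of Theorem~\ref{th:main} at parameter $t$ gives $\E\,\Occ(\pi_j,B^q_t)/\mu=e_{\pi_j,t}$.
So the centering in the proposition is $\binom nde_{\pi,t}$.
The summands in part (c), viewed as vectors indexed by $T$, are independent for different $k$.
The proof of Theorem~\ref{th:main} therefore applies unchanged, with times in place of patterns, and \eqref{eq:limitcov} becomes $H_\pi(s,t)$.
\end{proof}

\end{document}
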